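# Approximating Nash Equilibria in Graphical Games via Externality-Constrained Optimization

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a deterministic polynomial-time algorithm that finds a $\big(1-\frac{2-o(1)}{d}\big)$-Nash equilibrium in every graphical game of in-degree $d$, for any number of players and actions. This doubles the leading coefficient obtained by mixing best responses, and it exceeds the coefficient $1.5867$ recently obtained for the special case of a complete graph. A second algorithm beats the baseline $1-\frac1{d+1}$ at every degree, and both results extend to hypergraphical and Bayesian games.

## 1 Introduction

Graphical games (Kearns et al., 2001) are the standard model of a large population with local interactions. There are $n$ players, and each has a payoff in $[0,1]$ that depends on her own action and on those of at most $d$ others. An $\epsilon$-Nash equilibrium is a mixed profile in which no player can gain more than $\epsilon$ by deviating.

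Finding one is PPAD-hard for small constant $\epsilon$ (Rubinstein, 2018). With two actions per player the threshold for tractability is exactly $1/2$, as shown by Deligkas et al. (2024), who ask what it is when there are more actions. Under the exponential time hypothesis for PPAD, no constant below $1$ is achievable for all degrees at once (Deng et al., 2026). What remains is to understand how the achievable error depends on $d$.

There is a natural baseline. Suppose that all players repeatedly mix a small amount of a best response into their strategies. A player then does well whenever the action she draws is more recent than the $d$ actions drawn by her neighbors. This has probability about $1/(d+1)$, so the error approaches $1-\frac1{d+1}$.

Tang et al. (2026) recently raised the leading coefficient from $1$ to about $1.5867$ for normal-form games, where $n=d+1$. Their guarantee is $1-\Theta(1/n)$, however, and in a graphical game $n$ may be arbitrarily larger than $d$. The difficulty is that stationarity of the maximum regret constrains only one weighted average of the players, whereas an equilibrium must satisfy all of them. This leads to our question:

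$$\textbf{Can the baseline be beaten no matter how many players there are?}$$

**Our results.** We show that it can. We minimize a weighted social cost while capping the harm that any one action can do to other players. The caps give a separate stationarity inequality for every player, and their Lagrange multipliers become part of the profile that is played. We obtain the following deterministic polynomial-time algorithms.

- For every $\sigma<2$ and all sufficiently large $d$, we compute a $(1-\sigma/d)$-Nash equilibrium of any graphical game of in-degree $d$ (Theorem 2). The result also covers weighted hypergraphical games and interim equilibria of Bayesian games.
- For every $d\ge1$, we compute a $\big(1-\frac{1.01}{d+1}\big)$-Nash equilibrium under a still weaker normalization of payoffs (Theorem 1).

These are upper bounds. We do not prove a matching hardness result.

## 2 Preliminaries

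Player $i\in[n]$ has a finite action set $A_i$, a payoff $u_i\in[0,1]$ and a cost $c_i=1-u_i$. We identify actions with unit vectors and extend all tables multilinearly to nonnegative vectors. We write $|v|$ for the $\ell_1$ norm and $t_+=\max(t,0)$. Inequalities between vectors are coordinatewise.

For a mixed profile $x$, let $c_i(b,x)$ be the cost of playing $b$ against $x$, and let $m_i(x)=\min_b c_i(b,x)$. The regret of player $i$ is $\epsilon_i(x)=c_i(x_i,x)-m_i(x)$, so

$$1-\epsilon_i(x)=u_i(x_i,x)+m_i(x). \tag{1}$$

The profile is an $\epsilon$-Nash equilibrium if $\epsilon_i(x)\le\epsilon$ for all $i$.

In our games each player $i$ owns a finite set $E_i$ of *terms*. A term $e\in E_i$ has a scope $S_e\subseteq[n]\setminus\{i\}$ of size $d$, and an explicit nonnegative rational table $c_e$ on $A_i\times\prod_{j\in S_e}A_j$. Smaller scopes are padded with one-action players.

**Definition 1 (Local games).** A game is *$d$-local* if $c_i=\sum_{e\in E_i}c_e$, where $\sum_{e\in E_i}\max_a c_e(b,a)\le1$ for all $i$ and $b\in A_i$. It is *averaged $d$-local* if $c_i=\sum_{e\in E_i}\lambda_ec_e$, where the tables lie in $[0,1]$ and $(\lambda_e)_{e\in E_i}$ is a rational probability vector.

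Absorbing the weights into the tables shows that averaged games are $d$-local. The definition covers the following classes.

- A graphical game of in-degree $d$ is averaged, with one term per player. A $k$-player normal-form game is the case $n=k$, $d=k-1$.
- An explicit $k$-player Bayesian game is averaged, with $d=k-1$. Each type becomes a player, with one term for each profile of opposing types, weighted by its conditional probability. Regret is then interim regret.
- A polymatrix game $u_i(b,a)=\sum_jU_{ij}(b,a_j)$ with total payoffs in $[0,1]$ is $1$-local. Use the tables $\max_{a'}U_{ij}(b,a')-U_{ij}(b,a_j)$, and add $1-\sum_j\max_{a'}U_{ij}(b,a')$ to one of them.

We write $N$ for the input length after padding.

## 3 Related Work

For $k$-player games, the error $1-1/k$ follows by adding one player at a time (Briest et al., 2008; Hémon et al., 2008; Bosse et al., 2010). Counting which action is most recent also underlies the analysis of fictitious play by Conitzer (2009) and the block updates of Goldberg et al. (2016). The graphical baseline is a routine extension of these arguments, which we record in Section 6.1. For polymatrix games, Deligkas et al. (2017) reach $1/2+\delta$ by descent on the maximum regret.

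| Games | Earlier error | This paper |
|---|---|---|
| Graphical, large in-degree $d$ | $1-\frac{1-o(1)}{d}$ (baseline) | $1-\frac{2-o(1)}{d}$ |
| Complete graph only | $1-\frac{1.5867\ldots-o(1)}{d}$ (Tang et al., 2026) | $1-\frac{2-o(1)}{d}$ |
| $d$-local, any $d\ge1$ | $1-\frac1{d+1}+\delta$ (baseline) | $1-\frac{1.01}{d+1}$ |

*Table 1: Polynomial-time guarantees with arbitrarily many actions.*

Several of our ingredients have precedents. Turning the dual solution at a stationary point into a strategy is due to Tsaknakis and Spirakis (2008). Tang et al. (2026), the closest work, do so repeatedly, and they gain from outcomes in which at most one opponent takes a new action. We gain from the same kind of outcome. Social cost is a known approximate potential in congestion games (Christodoulou et al., 2020). Eigenvector weights are used to control local search on digraphs in majority coloring (Anholcer et al., 2017).

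We add caps on harm, a write-off option that bounds their multipliers, and a hierarchy of such potentials. The proofs, given in the appendix, are self-contained.

## 4 Nash Equilibrium as Externality-Constrained Optimization

By (1), a player is satisfied either when her payoff is high or when all of her actions are costly. Our primal variables pursue the first outcome. Our multipliers, which we call *spoilers*, deliver the second. Subsection 4.2 is a warm-up with pairwise interactions, and Subsections 4.3 and 4.4 build the layered construction.

### 4.1 Stationary Points

Call a point $\omega$ of a polytope $\Omega$ *$\xi$-stationary* for $\Phi$ if $\langle\nabla\Phi(\omega),\omega'-\omega\rangle\ge-\xi$ for all $\omega'\in\Omega$. The method of Frank and Wolfe (1956) finds such points without any convexity.

**Lemma 1.** *Let $\Omega$ have integer vertices, let $\Phi$ be continuously differentiable, and let $R\ge1$ be an integer. Suppose that $0\le\Phi\le R$ on $\Omega$ and*

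$$\Phi(\omega+t(\omega'-\omega))\le\Phi(\omega)+t\langle\nabla\Phi(\omega),\omega'-\omega\rangle+Rt^2$$

*for all $\omega,\omega'\in\Omega$ and $t\in[0,1]$. Let $\xi\in(0,1]$ be rational. From any vertex $\omega_0$, one reaches a $\xi$-stationary point $\omega$ with $\Phi(\omega)\le\Phi(\omega_0)$ within $4R^2/\xi^2$ steps. Each step uses one gradient and one linear minimization. The bit length of the iterates grows linearly with the number of steps.*

### 4.2 Pairwise Interactions

A *pairwise system* consists of costs

$$C_i(b,w)=G_i(b)+M_i(b,w),\qquad M_i(b,w)=\sum_{j\ne i}M_{ij}(b,w_j).$$

We require $0\le G_i\le10$, $\min_bG_i(b)=0$, $M_{ij}\ge0$, and $\sum_j\max_aM_{ij}(b,a)\le1$ for every $b$.

Give player $i$ two nonnegative vectors indexed by $A_i$: an *exposed* part $q_i$ and a *written-off* part $r_i$. They determine her weight $\mu_i=|q_i|+|r_i|\ge1$ and her strategy $z_i=(q_i+r_i)/\mu_i$. The *harm* done by action $a$ of player $j$ is

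$$H_j(a)=\sum_{i\ne j}M_{ij}(q_i,a).$$

We allow harm $\tau_j(a)=\frac16+G_j(a)$ per unit of her weight and penalize any excess:

$$\Phi=\sum_i\Big(G_i(q_i+r_i)+|r_i|+\xi\mu_i\Big)+\sum_j\langle H_j,z_j\rangle+\frac{50}{\xi}\sum_{j,a}\big(H_j(a)-\tau_j(a)\mu_j\big)_+^2. \tag{2}$$

Written-off mass pays the worst possible interaction cost, $1$, and in exchange contributes nothing to any harm. Mixing the multipliers of (2) into $z$ gives the following.

**Lemma 2.** *Given a rational pairwise system and a rational $\eta\in(0,1]$, one can compute, in time polynomial in the input length and $1/\eta$, a profile $w$ such that every player $i$ satisfies*

$$C_i(w_i,w)\le\tfrac7{24}+\eta+10\min_bC_i(b,w).$$

### 4.3 Layered Profiles

From here through Section 5 the game is averaged $d$-local. Fix rationals $h,\eta\in(0,1]$ and an integer $L\ge1$. Assume $d\ge2(L+1)h$, and put $D=h/d$. We will output a profile of the form

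$$y=\big(1-(L+1)D\big)x^0+D\sum_{\ell=1}^Lz^\ell+D\hat s. \tag{3}$$

Here $x^0$ is an arbitrary fixed pure profile, the profiles $z^1,\dots,z^L$ are the *layers*, and the profile $\hat s$ will carry the spoilers.

For $\ell\in[L]$, set $a_\ell=1-(L+2-\ell)D\ge\frac12$ and $g_\ell=a_\ell+(L+1-\ell)h$. Define the profiles

$$p^\ell=\frac1{a_\ell}\Big(a_1x^0+D\sum_{k<\ell}z^k\Big),\qquad v^\ell=\frac1{g_\ell}\Big(a_\ell p^\ell+h\sum_{k\ge\ell}z^k\Big).$$

Thus $p^\ell$ is the normalized part of $y$ that precedes layer $\ell$.

A *link* is a pair $f=(e,j)$ with $j\in S_e$. Its *owner* is the owner of $e$, its *source* is $j$, and its probability is $\lambda_f=\lambda_e/d$. Let $B^\ell_f(b,a)\in[0,1]$ be the value of $c_e$ when the owner plays $b$, the source plays $a$, and the rest of the scope plays $p^\ell$. For a tuple $v$ of nonnegative vectors, put

$$B_i^\ell(b,v)=\sum_{f=(e,j):\,e\in E_i}\lambda_fB_f^\ell(b,v_j).$$

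**Lemma 3.** *For every profile of the form (3), every layer $\ell$, every player $i$ and every $b\in\Delta(A_i)$,*

$$u_i(b,y)\ge a_\ell^{d-1}g_\ell\big(1-B_i^\ell(b,v^\ell)\big),\qquad c_i(b,y)\ge a_\ell^{d-1}h\,B_i^\ell(b,v^\ell+\hat s).$$

The factor $a_\ell^{d-1}g_\ell$ is the probability that no member of a scope draws from $\hat s$ and at most one draws from layer $\ell$ or later. The baseline allows no such later draw. Allowing one is what doubles the coefficient.

The price is a circularity, since $v^\ell$ depends on layer $\ell$ itself and on all later layers. We therefore choose all layers simultaneously.

### 4.4 One Potential for All Layers

Let $P_{ij}$ be the total probability of the links with owner $i$ and source $j$. The matrix $P$ is row-stochastic. Hence $\pi=\mathbf 1+\frac12P^\top\pi$ has the unique solution $\pi=\sum_{t\ge0}(P^\top/2)^t\mathbf 1$, which satisfies $\pi_i\ge1$ and $\sum_i\pi_i=2n$. Give a link $f$ with owner $i$ the weight $\nu_f=\pi_i\lambda_f$. Then

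$$\sum_{f\text{ with source }j}\nu_f=(P^\top\pi)_j\le2\pi_j. \tag{4}$$

The variables are the strategies $z_i^\ell\in\Delta(A_i)$ and, for each link $f$ owned by $i$, an exposed part $q_f^\ell$ with $0\le q_f^\ell\le z_i^\ell$. The remainder $z_i^\ell-q_f^\ell$ is written off on that link. The harm in layer $\ell$ is

$$H_j^\ell(a)=\sum_{f\text{ with source }j}\nu_fB_f^\ell(q_f^\ell,a).$$

Define priorities in the order $\ell=L,\dots,1$ by

$$\Lambda_\ell=\Big\lceil\frac1\eta\Big(2L+1+16\sum_{k>\ell}\Lambda_k^2\Big)\Big\rceil. \tag{5}$$

They depend only on $L$ and $\eta$. Our potential is $\Psi=\sum_\ell\Lambda_\ell\Psi_\ell$, where

$$\Psi_\ell=\sum_f\nu_f\big(1-|q_f^\ell|\big)+\sum_j\langle H_j^\ell,v_j^\ell\rangle+\frac{3\Lambda_\ell^2}{2}\sum_{j,a}\Big(H_j^\ell(a)-\frac{\pi_j}{\Lambda_\ell}\Big)_+^2. \tag{6}$$

The spoilers are the derivatives of the penalty with respect to the harms:

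$$s_j^\ell(a)=3\Lambda_\ell^2\Big(H_j^\ell(a)-\frac{\pi_j}{\Lambda_\ell}\Big)_+. \tag{7}$$

## 5 Analysis

The potential $\Psi$ is not convex, but a coarse stationary point is all that we need.

**Lemma 4.** *For fixed $h,\eta,L$, a $1$-stationary point of $\Psi$ can be computed in time polynomial in $N$.*

Writing off every link with a given source has a bounded price. This limits both the spoilers and the harm.

**Lemma 5.** *At a $1$-stationary point, $|s_j^\ell|\le3\Lambda_\ell$ and $H_j^\ell(a)\le2\pi_j/\Lambda_\ell$ for all $j,\ell,a$.*

A change in $z_i^\ell$ affects the potential in two ways. It changes the action played at the source of a link, which matters little because harm is capped. It also changes the background $p^k$ of the later layers, which matters little because they have lower priority. Stationarity therefore becomes a statement about player $i$ alone.

**Lemma 6 (Every player responds well in every layer).** *At a $1$-stationary point, for all $i$, $\ell$ and $b\in A_i$,*

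$$B_i^\ell(z_i^\ell,v^\ell)\le\eta+B_i^\ell(b,v^\ell+s^\ell).$$

The spoilers may have large mass, but that mass is independent of $d$. A player who does poorly in some layer will therefore have a best-response cost bounded below by a constant. For large $d$, this is far more than the $2/d$ that we need in (1).

## 6 Algorithms

### 6.1 An Improvement at Every Degree

Consider an update $y=(1-D)x+Dw$. Let

$$\alpha=(1-D)^d,\qquad\beta=dD(1-D)^{d-1}$$

be the probabilities that no member, and exactly one member, of a scope draws from $w$.

If $w$ consists of best responses to $x$, conditioning on the first event gives $1-\epsilon_i(y)\ge(1-D)\alpha(1-\epsilon_i(x))+D\alpha$. The fixed point of this recursion tends to $\frac1{d+1}$ as $D\to0$. This is the baseline. Lemma 2 lets us collect most of $\beta$ as well.

**Lemma 7.** *Let $D\in[\frac1{10d},\frac1{10}]$ and $\eta\in(0,1]$ be rational, and let $x$ be a rational profile of a $d$-local game. In time polynomial in the input length and $1/\eta$, one can compute $w$ such that $y=(1-D)x+Dw$ satisfies, for every $i$,*

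$$1-\epsilon_i(y)\ge(1-D)\alpha\big(1-\epsilon_i(x)\big)+D\big(\alpha+\tfrac{17}{24}\beta-\eta\big).$$

**Theorem 1 (Every degree).** *Let $d\ge1$, and let $D\in[\frac1{10d},\frac1{10}]$ and $\delta\in(0,1]$ be rational. Put*

$$\kappa=\frac{D\,(\alpha+\frac{17}{24}\beta)}{1-(1-D)^{d+1}}.$$

*A $(1-\kappa+\delta)$-Nash equilibrium of any $d$-local game can be computed deterministically in time polynomial in the input length and $1/\delta$. The choice $D=\frac1{5(d+1)}$ gives $\kappa\ge\frac{65}{64(d+1)}$. In particular, error $1-\frac{1.01}{d+1}$ is achievable in polynomial time.*

For small degrees one may take $D=\frac1{10}$. For $d=1,2,3$ this gives errors $0.490$, $0.655$ and $0.738$, against the baselines $\frac12$, $\frac23$ and $\frac34$.

### 6.2 Leading Coefficient Two via Layers

The layered algorithm has three steps.

1. Compute $\pi$ and a $1$-stationary point of $\Psi$.
2. Let $K=3\sum_\ell\Lambda_\ell$. By Lemma 5, the vector $\frac1K\sum_\ell s_j^\ell$ has mass at most $1$. Put the missing mass on $x_j^0$ to obtain a strategy $\hat s_j$.
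3. Output the profile $y$ in (3).

**Theorem 2 (Large degree).** *For every $\sigma<2$ there are constants $h,\eta,L,d_0$ with the following property. On every averaged $d$-local game with $d\ge d_0$, the layered algorithm runs in deterministic time polynomial in $N$ and outputs a $(1-\sigma/d)$-Nash equilibrium.*

*In particular, this holds for all graphical games of in-degree $d\ge d_0$. For $k>d_0$, it gives interim error at most $1-\sigma/k$ in all explicit $k$-player Bayesian games.*

The degree of the polynomial does not depend on $\sigma$ or $d$. The constants are large, since (5) grows doubly exponentially in $L$.

## 7 Conclusion

We showed that the baseline $1-\frac1{d+1}$ can be beaten at every degree, and that its leading coefficient can be doubled, with no dependence on the number of players or actions. Capping externalities is what turns one stationarity condition into a guarantee for each player.

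Going beyond $2$ by this route would require protection against two later draws. The multipliers would then be correlated measures on pairs of actions, which independent players cannot in general reproduce. Determining the exact threshold at each fixed degree remains open.

# Appendix

## A Stationarity and the Pairwise Potential

### A.1 Proof of Lemma 1

At the current point $\omega$, find a vertex $\omega'$ that minimizes $\langle\nabla\Phi(\omega),\omega'-\omega\rangle$. If the minimum is at least $-\xi$, stop. Otherwise move to $(1-t)\omega+t\omega'$ with $t=\xi/(2R)$.

The move lowers $\Phi$ by at least $t\xi-Rt^2=\xi^2/(4R)$, so there are at most $4R^2/\xi^2$ moves. The vertices are integral, so each move multiplies a common denominator of the iterate by the denominator of $t$. ∎

### A.2 Proof of Lemma 2

**Computing a stationary point.** Let $\xi=\eta/33$ and $U=\lceil2n/\xi\rceil+1$. Minimize (2) over

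$$\Omega=\prod_i\{(q_i,r_i)\ge0:\ 1\le\mu_i\le U\}.$$

The vertices of each factor are unit vectors and $U$ times unit vectors, so linear minimization is easy. On $\Omega$ all variables are at most $U$ and all denominators $\mu_i$ are at least $1$. The function $t\mapsto t_+^2$ has a Lipschitz derivative. Hence $\Phi$ and the Lipschitz constant of its gradient are polynomially bounded, and Lemma 1 applies.

Start from $q=0$, with each $r_i$ an action at which $G_i$ vanishes. There $\Phi=n(1+\xi)\le2n$. The resulting $\xi$-stationary point therefore has $\xi\mu_i\le2n$, and so $\mu_i\le U-1$.

**The stationarity inequalities.** Define

$$s_j(a)=\frac{100}{\xi}\big(H_j(a)-\tau_j(a)\mu_j\big)_+,\qquad T_i=\langle\tau_i,s_i\rangle,\qquad X_i(b)=\frac{H_i(b)-\langle H_i,z_i\rangle}{\mu_i}.$$

Differentiating (2) gives

$$\frac{\partial\Phi}{\partial q_i(b)}=G_i(b)+M_i(b,z+s)+X_i(b)+\xi-T_i,\qquad\frac{\partial\Phi}{\partial r_i(b)}=G_i(b)+1+X_i(b)+\xi-T_i.$$

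The function $X_i$ has mean zero under $z_i$. So the derivative in the direction $(q_i,r_i)/\mu_i$ is $J_i+\xi-T_i$, where

$$J_i=G_i(z_i)+\frac{M_i(q_i,z+s)+|r_i|}{\mu_i}\ge0.$$

Three moves are feasible. We may add $(q_i,r_i)/\mu_i$. We may also subtract it while adding one unit to $q_i(b)$, or subtract it while adding one unit to $r_i(b)$. Stationarity gives, respectively,

$$T_i\le J_i+2\xi, \tag{8}$$

$$J_i\le G_i(b)+M_i(b,z+s)+X_i(b)+\xi, \tag{9}$$

$$J_i\le G_i(b)+1+X_i(b)+\xi. \tag{10}$$

Averaging (10) over $b\sim z_i$ gives $J_i\le11+\xi$. Since $\tau_i\ge\frac16$, (8) gives $|s_i|\le6T_i\le100$. By the definition of $s_i$, it follows that $H_i(b)\le\tau_i(b)\mu_i+\xi$. Hence

$$X_i(b)\le\tfrac16+G_i(b)+\xi. \tag{11}$$

Now take $b$ with $G_i(b)=0$ in (10). This gives $J_i\le\frac76+2\xi$, and therefore $T_i\le\frac76+4\xi$.

**The output.** Scale $s_i$ down to a vector $\tilde s_i$ with $\langle\tau_i,\tilde s_i\rangle=(T_i-4\xi)_+$. Then

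$$|s_i-\tilde s_i|\le24\xi,\qquad\tfrac16|\tilde s_i|+G_i(\tilde s_i)\le\min\big(J_i,\tfrac76\big). \tag{12}$$

Set $\theta_i=|\tilde s_i|/8\le\frac78$ and $w_i=(1-\theta_i)z_i+\tilde s_i/8$. This defines a mixed profile with

$$\tfrac18(z+\tilde s)\le w\le z+s. \tag{13}$$

For nonnegative $v$ we have $M_i(b,v)\le\max_j|v_j|$. Combining this with (9), (11), (12) and (13), every action $b$ satisfies

$$J_i\le\tfrac16+26\xi+2G_i(b)+M_i(b,z+\tilde s)\le\tfrac16+26\xi+8C_i(b,w). \tag{14}$$

It remains to bound the player's own cost. We have $M_i(q_i,w)\le M_i(q_i,z+s)$ by (13), and $M_i(r_i,w)\le|r_i|$. Thus $C_i(z_i,w)\le J_i$, and

$$C_i(w_i,w)\le(1-\theta_i)J_i+\theta_i+\tfrac18G_i(\tilde s_i)=J_i+\tfrac18\Big((1-J_i)|\tilde s_i|+G_i(\tilde s_i)\Big).$$

By (12), the expression in the large parentheses is at most $J_i\max\{6(1-J_i),1\}$. Hence

$$C_i(w_i,w)\le\max\Big\{J_i+\tfrac34J_i(1-J_i),\ \tfrac98J_i\Big\}\le\tfrac54J_i+\tfrac1{12}.$$

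For the first entry of the maximum, the last step is the inequality $\frac34(J_i-\frac13)^2\ge0$. Substituting (14) gives $C_i(w_i,w)\le\frac7{24}+33\xi+10C_i(b,w)$ for every $b$. ∎

## B The Layered Potential and Its Properties

### B.1 Proof of Lemma 3

Write $y=a_\ell p^\ell+D\sum_{k\ge\ell}z^k+D\hat s$, and let $\varphi\ge0$ be a table on a scope $S_e$. Expand $\varphi(y)$ multilinearly. Keep only the summands in which at least $d-1$ players use $p^\ell$. Since $D=h/d$, this gives

$$\begin{aligned}\varphi(y)&\ge a_\ell^d\varphi(p^\ell)+a_\ell^{d-1}D\sum_{j\in S_e}\varphi\Big(\sum_{k\ge\ell}z_j^k+\hat s_j,\ p^\ell_{-j}\Big)\\&=\frac{a_\ell^{d-1}}{d}\sum_{j\in S_e}\varphi\big(g_\ell v_j^\ell+h\hat s_j,\ p^\ell_{-j}\big).\end{aligned}$$

For the first claim, take $\varphi$ to be the table $1-c_e(b,\cdot)$ and discard the part involving $\hat s$. For the second, take $\varphi=c_e(b,\cdot)$ and use $g_\ell\ge h$. In both cases, average over $e\in E_i$ with weights $\lambda_e$. ∎

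### B.2 Proof of Lemma 4

The vector $\pi$ is found by solving a rational linear system.

The feasible set is a product over pairs $(i,\ell)$. Each factor is the convex hull of the points with $z_i^\ell=b$ for an action $b$ and $q_f^\ell\in\{0,b\}$ for each link $f$ owned by $i$. To minimize a linear function, try each $b$ and choose each $q_f^\ell$ according to the sign of its coefficient.

Next consider a segment between two feasible points, parametrized by $[0,1]$. The quantity $B_f^\ell(q_f^\ell,a)$ is a multilinear form with coefficients in $[0,1]$. It has $d$ vector arguments, each of $\ell_1$ norm at most $1$ and $\ell_1$ speed at most $2$. Its value and first two derivatives along the segment are therefore bounded by $1$, $2d$ and $4d^2$ in absolute value.

By (4), the same bounds multiplied by $4n$ hold for $H_j^\ell(a)$. The profiles $v^\ell$ are affine along the segment, and the $\Lambda_\ell$ are constants. So $\Psi\ge0$ satisfies the hypotheses of Lemma 1 with $R$ polynomial in $N$. Its gradient can be evaluated exactly, in polynomial time, from the explicit tables. ∎

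### B.3 Proof of Lemma 5

Regard (6) as a function on the ambient space, with $p^\ell$ and $v^\ell$ given by their affine formulas. For a link $f$ with source $j$, the variable $q_f^\ell$ occurs only in $\Psi_\ell$, and

$$\frac{\partial\Psi}{\partial q_f^\ell(b)}=\Lambda_\ell\,\nu_f\Big(B_f^\ell(b,v_j^\ell+s_j^\ell)-1\Big). \tag{15}$$

Fix $j$ and $\ell$. It is feasible to set $q_f^\ell=0$ on every link with source $j$. Stationarity in this direction says that

$$\Lambda_\ell\Big(\sum_{f\text{ with source }j}\nu_f|q_f^\ell|-\langle H_j^\ell,v_j^\ell+s_j^\ell\rangle\Big)\ge-1.$$

Using (4), $\Lambda_\ell\ge1$ and $\pi_j\ge1$, we get $\langle H_j^\ell,s_j^\ell\rangle\le2\pi_j+1\le3\pi_j$.

By (7), $H_j^\ell(a)>\pi_j/\Lambda_\ell$ wherever $s_j^\ell(a)>0$. Hence $|s_j^\ell|\le3\Lambda_\ell$. Using (7) once more,

$$H_j^\ell(a)\le\frac{\pi_j}{\Lambda_\ell}+\frac{s_j^\ell(a)}{3\Lambda_\ell^2}\le\frac{\pi_j+1}{\Lambda_\ell}\le\frac{2\pi_j}{\Lambda_\ell}.\qquad∎$$

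### B.4 Proof of Lemma 6

**Bounding the externality.** For each layer $k$,

$$\frac{\partial\Psi_k}{\partial z_i^\ell(b)}=\frac{\partial v_i^k(b)}{\partial z_i^\ell(b)}H_i^k(b)+\sum_j\Big\langle\frac{\partial H_j^k}{\partial z_i^\ell(b)},\,v_j^k+s_j^k\Big\rangle.$$

Both summands are nonnegative. The coefficient in the first is $h/g_k$ or $D/g_k$, which is at most $1$. By Lemma 5, the first summand is at most $2\pi_i/\Lambda_k$.

The second summand vanishes when $k\le\ell$, because $p^k$ does not then involve $z^\ell$. Suppose that $k>\ell$. The coefficient of $z_i^\ell$ in $p_i^k$ is $D/a_k\le2/d$. Only links $f=(e,j)$ with $i\in S_e\setminus\{j\}$ contribute. By Lemma 5, each contributes at most

$$\frac2d\,\nu_f\,|v_j^k+s_j^k|\le\frac{8\Lambda_k}{d}\,\nu_f.$$

A term $e$ with $i\in S_e$ has $d-1$ such links, and each has the same weight as the link $(e,i)$. By (4), the total weight of the contributing links is at most $2(d-1)\pi_i$. So the second summand is at most $16\Lambda_k\pi_i$.

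Multiplying by $\Lambda_k$ and summing over $k$ gives

$$0\le\frac{\partial\Psi}{\partial z_i^\ell(b)}\le\pi_i\Big(2L+16\sum_{k>\ell}\Lambda_k^2\Big)\qquad\text{for all }b\in A_i. \tag{16}$$

**A unilateral move.** Fix $b\in A_i$. Move $z_i^\ell$ to $b$, and move $q_f^\ell$ to $b$ on every link owned by $i$. The endpoint is feasible.

By (16), the change in $z_i^\ell$ contributes at most $\pi_i(2L+16\sum_{k>\ell}\Lambda_k^2)$ to the directional derivative. By (15), the changes in the exposed parts contribute

$$\Lambda_\ell\pi_i\Big(B_i^\ell(b,v^\ell+s^\ell)-\sum_{f=(e,j):\,e\in E_i}\lambda_f\big[B_f^\ell(q_f^\ell,v_j^\ell+s_j^\ell)+1-|q_f^\ell|\big]\Big).$$

Each square bracket is at least $B_f^\ell(z_i^\ell,v_j^\ell)$, because $s_j^\ell\ge0$ and $B_f^\ell(z_i^\ell-q_f^\ell,v_j^\ell)\le1-|q_f^\ell|$.

The whole directional derivative is at least $-1\ge-\pi_i$. Dividing by $\Lambda_\ell\pi_i$ and applying (5) gives

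$$B_i^\ell(z_i^\ell,v^\ell)-B_i^\ell(b,v^\ell+s^\ell)\le\frac{2L+1+16\sum_{k>\ell}\Lambda_k^2}{\Lambda_\ell}\le\eta.\qquad∎$$

## C Approximation Guarantees

### C.1 Proof of Lemma 7

Define

$$G_i(b)=\frac\alpha\beta\big(c_i(b,x)-m_i(x)\big),\qquad M_{ij}(b,a)=\frac1d\sum_{e\in E_i:\,j\in S_e}c_e\big(b,a,x_{S_e\setminus\{j\}}\big).$$

We have $\alpha/\beta=(1-D)/(dD)\le10$. Each term appears in exactly $d$ of the matrices $M_{ij}$, so $\sum_j\max_aM_{ij}(b,a)\le1$. This is therefore a pairwise system. Let $w$ be the profile given by Lemma 2, and put $Q_i=\min_bC_i(b,w)\ge0$.

Expand each term according to how many members of its scope draw from $w$. This gives

$$c_i(b,y)=\alpha c_i(b,x)+\beta M_i(b,w)+R_i(b)=\alpha m_i(x)+\beta C_i(b,w)+R_i(b),$$

where $0\le R_i(b)\le1-\alpha-\beta$. Consequently,

$$\begin{aligned}m_i(y)&\ge\alpha m_i(x)+\beta Q_i,\\c_i(x_i,y)&\le\alpha m_i(x)+\alpha\epsilon_i(x)+1-\alpha,\\c_i(w_i,y)&\le\alpha m_i(x)+1-\alpha-\tfrac{17}{24}\beta+\eta+10\beta Q_i.\end{aligned}$$

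Combine the last two lines with weights $1-D$ and $D$, and subtract the first. The coefficient of $Q_i$ is $(10D-1)\beta\le0$. So

$$\epsilon_i(y)\le(1-D)\big(\alpha\epsilon_i(x)+1-\alpha\big)+D\big(1-\alpha-\tfrac{17}{24}\beta+\eta\big),$$

which rearranges to the claim. ∎

### C.2 Proof of Theorem 1

Let $\eta=\delta/3$ and $\rho=(1-D)^{d+1}$. Then $D\le1-\rho$, $\kappa\le1$ and $\rho\le e^{-1/10}$.

Start from a pure profile and apply Lemma 7 repeatedly. To control bit lengths, round every strategy after each update to a fixed grid of inverse-polynomial mesh, with $\ell_1$ error at most $\zeta=D\eta/(2d+1)$. Rounding changes each action's cost by at most $d\zeta$. It therefore changes each regret by at most $(2d+1)\zeta=D\eta$.

Let $\kappa_t\ge0$ be the value of $\min_i(1-\epsilon_i)$ after $t$ updates. Then

$$\kappa_{t+1}\ge\rho\kappa_t+(1-\rho)\kappa-2D\eta\ge\rho\kappa_t+(1-\rho)(\kappa-2\eta).$$

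Thus $\kappa_t\ge\kappa-2\eta-\rho^t$. This is at least $\kappa-\delta$ for $t=\lceil10\ln(3/\delta)\rceil$.

Now let $D=\frac1{5(d+1)}$ and $u=dD\in[\frac1{10},\frac15]$. The Bonferroni inequalities give

$$\alpha\ge1-u,\qquad\alpha+\beta\ge1-\frac{u^2}2,\qquad1-\rho\le(d+1)D\Big(1-\frac u2+\frac{u^2}6\Big).$$

Since $\alpha+\frac{17}{24}\beta=\frac7{24}\alpha+\frac{17}{24}(\alpha+\beta)$, we obtain

$$(d+1)\kappa\ge\frac{1-\frac7{24}u-\frac{17}{48}u^2}{1-\frac12u+\frac16u^2}\ge1+\frac{5u(2-5u)}{48}\ge\frac{65}{64}.$$

The middle step uses that the denominator lies in $(0,1]$. Taking $\delta=\frac1{200(d+1)}$ gives the final assertion. ∎

### C.3 Proof of Theorem 2

The running time follows from Lemma 4. To bound the error, fix a player $i$ and a best response $b$ to $y$.

We have $s^\ell\le K\hat s$ and $K\ge1$. Also $a_\ell^{d-1}\ge(1-(L+1)h/d)^d\ge e^{-2(L+1)h}$, because $(L+1)h/d\le\frac12$. The second inequality of Lemma 3 therefore gives

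$$B_i^\ell(b,v^\ell+s^\ell)\le K\,B_i^\ell(b,v^\ell+\hat s)\le K'\,m_i(y),\qquad K'=\frac{Ke^{2(L+1)h}}h.$$

By Lemma 6, $B_i^\ell(z_i^\ell,v^\ell)\le\eta+K'm_i(y)$ for every $\ell$.

Put $I_d=h\sum_{\ell=1}^La_\ell^{d-1}g_\ell$. Payoffs are nonnegative, so the first inequality of Lemma 3 yields

$$u_i(y_i,y)\ge D\sum_\ell u_i(z_i^\ell,y)\ge\frac{I_d}d\big(1-\eta-K'm_i(y)\big).$$

The constant $K'$ and the bound $I_d\le hL(1+hL)$ depend only on $h,\eta,L$. Hence $I_dK'\le d$ for all sufficiently large $d$. For such $d$, identity (1) gives

$$1-\epsilon_i(y)\ge\frac{(1-\eta)I_d}d+\Big(1-\frac{I_dK'}d\Big)m_i(y)\ge\frac{(1-\eta)I_d}d. \tag{17}$$

It remains to choose the constants. Substitute $t=L+1-\ell$, and note that $(1+u)e^{-u}$ is decreasing on $[0,\infty)$. Then

$$\lim_{d\to\infty}I_d=h\sum_{t=1}^Le^{-(t+1)h}(1+th)\ge e^{-h}\int_h^{(L+1)h}(1+u)e^{-u}\,du.$$

Take $\eta=h$ and $L=\lceil h^{-2}\rceil$. As $h\to0$, the right-hand side tends to $\int_0^\infty(1+u)e^{-u}\,du=2$.

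Given $\sigma<2$, we can therefore fix a rational $h$ with $(1-\eta)\lim_dI_d>\sigma$. Then choose $d_0$ so that every $d\ge d_0$ satisfies

$$d\ge2(L+1)h,\qquad I_dK'\le d,\qquad(1-\eta)I_d\ge\sigma.$$

By (17), $\epsilon_i(y)\le1-\sigma/d$ for every player $i$. ∎
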